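# The Core in Concurrent Multi-Player Mean-Payoff Games: A Short Proof of Its Characterisation and Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The core of a concurrent mean-payoff game consists of the strategy profiles on which no coalition can improve. Gutierrez, Lin, Najib, Steeples and Wooldridge characterised its non-emptiness by half-spaces, deduced that it has polynomial witnesses, and determined the complexity of verifying it. We give a short, self-contained proof of these results. First, three elementary lemmas on closed walks yield the characterisation and the witnesses. Second, the last of these lemmas gives the upper bounds for non-emptiness and for LTL and GR(1) specifications, and one reduction gives all the lower bounds in the polynomial hierarchy. The published characterisation turns out to hold for unrestricted strategies but not for finite-memory ones, so we prove both it and its finite-memory counterpart. The witness and complexity theorems are proved for finite-memory strategies, as originally stated.

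**Keywords:** concurrent games, mean-payoff, core, rational verification

## 1 Introduction

*Concurrent games* describe systems whose agents act simultaneously, round after round [2]. *Mean-payoff* objectives [9] let each agent rank outcomes by their long-run reward. When agents can commit to joint plans, a natural test of stability is membership in the *core* [3]: no group should have a plan that benefits all its members however the others respond. *Rational verification* asks whether stable outcomes exist and which temporal properties they have.

Gutierrez, Lin, Najib, Steeples and Wooldridge [11] studied these questions for strategies with finite but unbounded memory. Their main result has two parts. The first is a polyhedral criterion for the core to be non-empty, together with the existence of a core payoff of polynomial size. The second is the resulting classification: non-emptiness is $\Sigma_3^P$-complete, verification of GR(1) properties is complete for the third level of the polynomial hierarchy, and verification of LTL properties is PSPACE-complete.

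We reprove both parts by working with the loop that an outcome repeats. The key step (Lemma 5) is that a stable loop can be replaced by a stable loop of at most exponential length *through the same vertices*. In the arena, this gives the polynomial witness and the bounds for non-emptiness and GR(1). In the product with a Büchi automaton, it gives the bound for LTL.

The original proof relies on the solution of multi-mean-payoff games [19], three theorems on their Pareto curves [7], and model checking for a quantitative extension of LTL [5]. It also uses linear programs for GR(1) and two separate reductions from quantified Boolean formulae. Ours needs one such reduction, and imports only textbook facts about graphs, polyhedra, LTL and complexity classes.

One statement needs correcting. The criterion of [11, Theorem 12] is not sufficient under finite memory, because a payoff available to the grand coalition may require infinite memory (Example 1). Theorem 4 proves that criterion for unrestricted strategies and gives the exact criterion for finite memory. The consequences drawn in [11, Theorems 13, 14, 19–21] are proved here unchanged.

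**Related Work.** The core of concurrent games is developed in [10], and its memoryless mean-payoff version in [17]. Najib [14] recently gave a logic that expresses deviations from a fixed payoff vector. We know of no proof of the results above other than that in [11].

Several of our ingredients are known, and we prove them in the form we need. Lemma 2 and its inductive proof adapt the memoryless-opponent argument of Brázdil, Jančar and Kučera [6] and Velner et al. [19]; see also Kopczyński [12]. Lemma 3 combines cycle polytopes [1], separating hyperplanes [8] and the small inequations of Brenguier and Raskin [7]. Writing a walk as a short base walk plus a few cycles, as in Lemma 5, is familiar from the study of Parikh images [13]. Our reduction reuses the cancelling weights of [19], and the literal players and three-player empty-core game of [11].

**Organisation.** Section 2 fixes the model. Section 3 proves the characterisation and the witness theorem, and Section 4 derives the complexity bounds. Section 5 concludes. The reduction is given in the appendix.

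## 2 Preliminaries

**Mean-Payoff.** Consider a finite directed graph whose vertices $s$ carry weights $w(s)\in\mathbb Z^n$. The *payoff* of an infinite path $\pi=s^0s^1\cdots$ is the vector with coordinates
$$\mathsf{pay}_i(\pi)=\liminf_{t\to\infty}\frac1t\sum_{k<t}w_i(s^k).$$
We write $y>_C x$ if $y_i>x_i$ for all $i\in C$.

A *loop* is a closed walk with at least one edge, and a *cycle* is a loop without repeated vertices. A loop $W=s^0\cdots s^t$, where $s^t=s^0$, has length $|W|=t$, weight $w(W)=\sum_{k<t}w(s^k)$ and mean $\mathsf{mean}(W)=w(W)/|W|$. A *lasso* is a path that eventually repeats one loop forever; its payoff is the mean of that loop. A *component* is a strongly connected component containing an edge. We use two facts about walks.

- **(W1)** A multiset of edges that enters every vertex as often as it leaves it is a sum of cycles. If it is also non-empty and connected, it is the edge multiset of a loop (Euler).
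- **(W2)** If $\mathsf{pay}(\pi)>_C x$, then the component in which $\pi$ eventually stays has a loop with mean $>_C x$. Indeed, fix a vertex visited infinitely often, and take the segment between its first visit and a sufficiently late one.

**Temporal Logics.** LTL has its usual semantics. A GR(1) formula [4] has the shape $\bigwedge_l\mathbf{GF}\psi_l\to\bigwedge_r\mathbf{GF}\psi'_r$, with $\psi_l$ and $\psi'_r$ propositional. Its truth on a lasso depends only on the set of states on the loop.

**Arenas.** An *arena* has players $N=\{1,\dots,n\}$ and a finite set $\mathrm{St}$ of states, labelled by atomic propositions, with an initial state $s_{init}$. At each state, every player has a finite non-empty set of available actions, and a table gives the successor for each joint action. A player *controls* a state if nobody else has a choice there. State-dependent availability, as in [2, 14], is what keeps arenas with many players small. The reductions in [11] also use states controlled by single players.

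A *strategy* maps each history of states, including the current state, to an available action. It has *finite memory* if a finite automaton computes it. **Strategies have finite memory unless we call them unrestricted.** The outcomes of strategy profiles are exactly the lassos from $s_{init}$. The outcomes of unrestricted profiles are all the infinite paths from $s_{init}$.

**Multi-Player Games.** A *game* $\mathcal G$ is an arena with weights $w:\mathrm{St}\to\mathbb Z^n$, written in binary. Player $i$ receives $\mathsf{pay}_i$ of the outcome. We write $\|\mathcal G\|$ for the size of the game.

**Solution Concept.** A *coalition* is a non-empty set $C\subseteq N$. It *dominates* $x\in\mathbb R^n$ if it has a joint strategy that yields a payoff $>_C x$ against all strategies of the other players. A profile is in the *core* if its payoff is *undominated*, that is, dominated by no coalition. The core payoffs are therefore the undominated means of reachable loops.

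**Example 1.** There are two players. At $s_{init}$, either of them can force the game into a sink of weight $(1,1)$. If neither does, it moves to $m$. Player 1 controls the states $l,m,r$, which have weights $(4,0),(0,0),(0,4)$, edges $l\leftrightarrow m\leftrightarrow r$, and self-loops at $l$ and $r$. This part is the usual example of the need for infinite memory [19].

Each player alone can guarantee 1 and no more, so $(4,0)$ and $(0,4)$ are dominated. Every other loop has a non-negative mean with $x_1+x_2<4$. The pair dominates such a mean, since the loops $l^amr^bm$ approach every point between $(4,0)$ and $(0,4)$. Hence the core is empty. With unrestricted strategies it is not: playing $l^kmr^km$ for $k=1,2,\dots$ yields the undominated payoff $(2,2)$.

**Vectors and Inequations.** For a half-space $H=\{y:\lambda\cdot y\le b\}$, let $\overline H=\{y:\lambda\cdot y\ge b\}$ be the complement of its interior. We use three standard facts [15].

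- **Vertices.** Let a non-empty polyhedron in $\mathbb R^d$ contain no line and be given by inequations whose coefficients and constants are integers in $[-B,B]$. Then it has a vertex, and any linear function bounded below on it is minimised at a vertex. By Cramer's rule, each vertex is $z/q$ with $z\in\mathbb Z^d$, $q\in\mathbb Z_{>0}$ and $|z_k|,q\le(dB)^d$, *however many inequations there are*.
- **Minimax.** For finite non-empty $V\subseteq\mathbb R^n$, we have $\min_\lambda\max_{v\in V}\lambda\cdot v=\max_{v\in\mathsf{conv}(V)}\min_{i\in C}v_i$, where $\lambda$ ranges over the probability vectors supported in $C$.
- **Carathéodory.** A non-negative combination of vectors in $\mathbb R^d$ is a non-negative combination of at most $d$ of them.

## 3 Characterising the core

We first express domination in terms of loops, and then in terms of half-spaces.

**Spoilers.** Fix a coalition $C$. For a state $s$ and a joint action $a$ of $C$ at $s$, let $\mathrm{Succ}(s,a)$ be the set of successors that the other players can bring about. A *spoiler* of $C$ is a function $\tau$ with $\tau(s,a)\in\mathrm{Succ}(s,a)$ for all $s,a$. Let $G[\tau]$ be the graph with edges $s\to\tau(s,a)$, restricted to the part reachable from $s_{init}$.

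**Lemma 2.** *$C$ dominates $x$ if and only if, for every spoiler $\tau$ of $C$, the graph $G[\tau]$ has a loop with mean $>_C x$. The same holds with unrestricted strategies.*

*Proof.* From left to right. Given the coalition's strategy, the other players can compute its next action $a$ and steer the game from $s$ to $\tau(s,a)$. They need only finite memory if the coalition does. The outcome is a path in $G[\tau]$, and (W2) applies.

From right to left. A *restriction* $T$ assigns a non-empty set $T(s,a)\subseteq\mathrm{Succ}(s,a)$ to each pair $(s,a)$. For a joint strategy $\sigma$ of $C$, a *$(\sigma,T)$-path* is a finite path from $s_{init}$ in which each step from a state $s$, where $\sigma$ prescribes $a$, leads into $T(s,a)$. Say that $\sigma$ *secures* $T$ if there are $\varepsilon>0$ and $K$ such that every $(\sigma,T)$-path $s^0\cdots s^t$ satisfies
$$\sum_{k<t}\bigl(w_i(s^k)-x_i-\varepsilon\bigr)\ge-K\qquad\text{for all }i\in C.\tag{1}$$
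We show by induction on $\sum_{s,a}|T(s,a)|$ that every restriction is secured by a finite-memory strategy. Taking $T=\mathrm{Succ}$ then shows that $C$ dominates $x$, even against unrestricted opponents.

If all the sets are singletons, then $T$ is a spoiler. The coalition walks to the loop given by the hypothesis and repeats it.

Otherwise, split some $T(u,a)$ into two disjoint non-empty parts, obtaining restrictions $T_0$ and $T_1$. Let $\sigma_0$ and $\sigma_1$ secure them, with common constants $\varepsilon,K$. If no $(\sigma_1,T_1)$-path ends at $u$ with $\sigma_1$ prescribing $a$, then $\sigma_1$ already secures $T$. So let $h$ be such a path.

The coalition maintains two simulated paths, initially $p_0=s_{init}$ and $p_1=h$, with $p_0$ *active*. It plays $\sigma_j(p_j)$, where $p_j$ is the active path, and observes the next state $s'$. If it has just played $a$ at $u$, it makes active the path $p_j$ for which $s'\in T_j(u,a)$. In all cases it then appends $s'$ to the active path.

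Throughout, each $p_j$ is a $(\sigma_j,T_j)$-path. The active path ends in the current state, and the other ends at $u$ with its strategy prescribing $a$. Together, the steps of $p_0$ and $p_1$ are those of $h$ and those of the real path. Hence the sum in (1) along the real path is at least $-2K$ minus the fixed sum along $h$. The strategy stores only the current state, the active index and the memories of $\sigma_0$ and $\sigma_1$. ∎

**Half-Spaces.** Let $S$ be a component of some $G[\tau]$. Consider the polyhedron of all $(\lambda,b)\in\mathbb R^{n+1}$ such that $\lambda$ is a probability vector supported in $C$ and
$$\lambda\cdot w(c)\le b\,|c|\qquad\text{for every cycle }c\text{ of }S.$$
It is non-empty and contains no line. Let $\mathcal H(C,S)$ consist of the half-spaces $\{y:\lambda\cdot y\le b\}$ given by its vertices. Cycles have length at most $|\mathrm{St}|$. By the vertex bound, each of these half-spaces therefore has an integer inequation of size polynomial in $\|\mathcal G\|$.

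**Lemma 3.** *$S$ has a loop with mean $>_C x$ if and only if $x$ is in the interior of every half-space in $\mathcal H(C,S)$.*

*Proof.* Let $M$ be the convex hull of the means of the cycles of $S$. The function $b-\lambda\cdot x$ is bounded below on the polyhedron, so the minimax theorem gives
$$\min_{\text{vertices }(\lambda,b)}(b-\lambda\cdot x)=\min_\lambda\max_c\ \lambda\cdot(\mathsf{mean}(c)-x)=\max_{y\in M}\min_{i\in C}\,(y_i-x_i).\tag{2}$$
It remains to see that the means of the loops of $S$ form a dense subset of $M$. They lie in $M$ by (W1). Given a rational convex combination $\sum_c\mu_c\,\mathsf{mean}(c)$, take a loop through all vertices of $S$ and splice in $k\mu_c/|c|$ copies of each cycle $c$. As $k\to\infty$ through values making these numbers integers, the mean tends to the given combination. ∎

A *selection* $j$ for $C$ chooses a component $S_\tau$ of $G[\tau]$ for each spoiler $\tau$ of $C$. Put
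$$\mathcal H^C_j=\bigcup_\tau\mathcal H(C,S_\tau),\qquad P^C_j=\bigcap_{H\in\mathcal H^C_j}H.$$
Lemmas 2 and 3 together say that
$$C\text{ dominates }x\iff x\text{ is in the interior of some }P^C_j.\tag{3}$$

These are the polyhedra of [11], with the coordinates outside $C$ left free. Indeed, by (2) the half-spaces in $\mathcal H(C,S)$ cut out the downward closure of $M$ in the coordinates of $C$. So $\bigcup_jP^C_j$ is the expression used there for the set $\mathsf{val}(G^C)$ of enforceable values. Any other decomposition of this set into finitely many downward closed polyhedra also satisfies (3), since the right-hand side just says that $x+\varepsilon\mathbf 1$ lies in the union for some $\varepsilon>0$.

A *transversal* is a set $I$ of half-spaces, taken from the families $\mathcal H^C_j$, that meets $\mathcal H^C_j$ for every $C$ and $j$. Write $R(I)=\bigcap_{H\in I}\overline H$.

**Theorem 4.** *For every game, the following hold.*

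1. *A vector is undominated if and only if it lies in $R(I)$ for some transversal $I$.*
2. *The core is non-empty if and only if, for some transversal $I$, the set $R(I)$ contains the mean of a reachable loop.*
3. *With unrestricted strategies, the core is non-empty if and only if $R(I)\cap P^N_j\ne\varnothing$ for some transversal $I$ and some $j$.*

*Proof.* By (3), $x$ is undominated exactly when every $\mathcal H^C_j$ has a member $H$ with $x\in\overline H$. This is part 1, and part 2 follows at once.

By Lemma 2, part 1 also holds with unrestricted strategies. As $R(I)$ is upward closed, part 3 reduces to showing that $y\in\bigcup_jP^N_j$ if and only if some path from $s_{init}$ has payoff at least $y$.

The grand coalition has just one spoiler, so its selections are the reachable components $S$ of the arena. By Lemma 3, $y$ lies in the polyhedron of $S$ if and only if, for every $k\ge1$, there is a loop $W_k$ in $S$ with mean $>_N y-\frac1k\mathbf 1$. A path with payoff at least $y$ provides such loops by (W2).

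Conversely, given the loops, pass to a subsequence so that they all share a state. Go to that state and play $W_1,W_2,\dots$ in turn, repeating $W_k$ exactly $k|W_{k+1}|$ times. An unfinished copy of $W_{k+1}$ accounts for at most a fraction $1/k$ of the elapsed time, so the payoff is at least $y$. ∎

Part 3 is the criterion of [11, Theorem 12]. The game in Example 1 satisfies it but has an empty finite-memory core, so under finite memory it must be replaced by part 2.

**Polynomial Witness in the Core.** We state the next lemma for an arbitrary graph, so that it also covers products of the arena with automata.

**Lemma 5.** *Let $D$ be a directed graph with $m$ vertices, each carrying the weight of some state of $\mathcal G$. Let $W$ be a loop of $D$ with undominated mean. Then $D$ has a loop with undominated mean, the same vertex set as $W$, and length at most $2^{\mathrm{poly}(\|\mathcal G\|+\log m)}$.*

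*Proof.* Choose a transversal $I$ with $\mathsf{mean}(W)\in R(I)$. For a loop $U$, write $[U]=(w(U),|U|)\in\mathbb Z^{n+1}$. The condition $\mathsf{mean}(U)\in R(I)$ is a system of homogeneous inequations $\lambda\cdot w(U)\ge b|U|$, each of polynomial size. Let $\Gamma\subseteq\mathbb R^{n+1}$ be the cone they define.

Using only edges of $W$, join its vertices in cyclic order by shortest non-empty paths. This gives a loop $W_0$ of length at most $m^2$ with the same vertex set. Remove the edges of $W_0$ from $m^2$ copies of $W$. By (W1), what remains is a sum of cycles. By Carathéodory's theorem, there are therefore cycles $c_1,\dots,c_{n+1}$ on the vertices of $W$, not necessarily distinct, and reals $t_k\ge0$ such that
$$[W_0]+\sum_kt_k[c_k]=m^2[W]\in\Gamma.$$

Thus the polyhedron
$$\Bigl\{t\in\mathbb R^{n+1}_{\ge0}:[W_0]+\sum_kt_k[c_k]\in\Gamma\Bigr\}$$
is non-empty. Its inequations have size polynomial in $\|\mathcal G\|+\log m$, so it has a vertex $z/q$ of polynomial size. Traverse $W_0$ exactly $q$ times and splice in $z_k$ copies of each $c_k$. The resulting loop $U$ has the required vertex set and length, and $[U]\in\Gamma$. By Theorem 4(1), its mean is undominated. ∎

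**Theorem 6.** *If the core of $\mathcal G$ is non-empty, it contains a profile whose payoff has size polynomial in $\|\mathcal G\|$.*

*Proof.* Apply Lemma 5 in the arena to the loop of a core outcome. The new loop $U$ is reachable, so $w(U)/|U|$ is a core payoff. Its numerators and denominator have polynomially many bits. ∎

## 4 Decision problems

Truth of $\forall\exists$ and of $\exists\forall\exists$ Boolean formulae with a CNF matrix is $\Pi_2^P$-complete and $\Sigma_3^P$-complete, respectively [20]. All our lower bounds in the polynomial hierarchy come from the following lemma, proved in Appendix A.

**Lemma 7.** *Let $\Psi=\exists X\,\forall Y\,\exists Z\ \theta$, with $\theta$ in CNF and $X\neq\varnothing$. In polynomial time one can construct a game $\mathcal G_\Psi$ and, from any assignment $\alpha$ of $X$, a vector $v^\alpha$, such that:*

1. *$v^\alpha$ is undominated if and only if $\forall Y\,\exists Z\ \theta(\alpha,Y,Z)$ is true;*
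2. *the core of $\mathcal G_\Psi$ is non-empty if and only if $\Psi$ is true.*

We begin with the problem that the other algorithms use as an oracle.

> *Given:* a game $\mathcal G$, a state $s$ and a vector $x\in\mathbb Q^n$.
> **Dominated:** does some coalition dominate $x$ when the game starts at $s$?

**Theorem 8.** *Dominated is $\Sigma_2^P$-complete.*

*Proof.* Make $s$ the initial state. We claim that $C$ fails to dominate $x$ if and only if it has a spoiler $\tau$ with the following property. For each component $S$ of $G[\tau]$, there is a non-zero integer vector $\lambda\ge0$, supported in $C$ and of polynomial size, such that $S$ has no positive cycle under the scalar weights $\lambda\cdot(w(\cdot)-x)$.

Such vectors exclude loops with mean $>_C x$, so the condition is sufficient by Lemma 2. For necessity, Lemmas 2 and 3 give a spoiler and, for each of its components, a vertex $(\lambda,b)$ with $b\le\lambda\cdot x$. Clear the denominators of $\lambda$.

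The spoiler and the vectors have polynomial size, and the Bellman–Ford algorithm checks them. Quantifying over all $C$ places the complement of Dominated in $\Pi_2^P$. Hardness follows from Lemma 7(1), with $X$ a single unused variable. ∎

> *Given:* a game $\mathcal G$.
> **Non-Emptiness:** does the core contain a profile?

**Theorem 9.** *Non-Emptiness is $\Sigma_3^P$-complete.*

*Proof.* By Lemma 5, it suffices to search for a reachable loop with undominated mean and length at most $2^{\mathrm{poly}(\|\mathcal G\|)}$. Guess in binary how often it uses each edge. Check by (W1) that these numbers describe a loop, and check that the loop is reachable. Compute its mean, and accept if the oracle for Dominated answers no. This places the problem in $\mathrm{NP}^{\Sigma_2^P}=\Sigma_3^P$. Hardness is Lemma 7(2). ∎

> *Given:* a game $\mathcal G$ and a formula $\varphi$.
> **E-Core:** does the outcome of some core profile satisfy $\varphi$?
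> **A-Core:** does the outcome of every core profile satisfy $\varphi$?

**Theorem 10.** *With LTL specifications, E-Core and A-Core are PSPACE-complete.*

*Proof.* A-Core for $\varphi$ is the complement of E-Core for $\neg\varphi$, so we treat E-Core. The models of $\varphi$ are accepted by a nondeterministic Büchi automaton with $2^{O(|\varphi|)}$ states, whose initial states, accepting states and transitions can be recognised in polynomial space [18]. Let $D$ be its product with the arena.

The answer is yes if and only if $D$ has a reachable loop with undominated mean through an accepting vertex. Indeed, such a loop gives a lasso of the arena that satisfies $\varphi$ and has the same mean. Conversely, an accepting run on a lasso meets some accepting state twice at the same position of the lasso's loop. The segment between these two visits is a loop of $D$ with the same mean.

By Lemma 5, we may bound the length of this loop by $2^{\mathrm{poly}(\|\mathcal G\|+|\varphi|)}$. Guess a path to an accepting vertex and then the loop, one step at a time, keeping the loop's length and weight in binary. Finally test its mean using Theorem 8. This takes nondeterministic polynomial space, which equals PSPACE by Savitch's theorem.

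For hardness, take one player and zero weights. Every profile is then in the core, and E-Core asks whether a finite Kripke structure has a lasso satisfying $\varphi$. This is PSPACE-hard [16]. ∎

**Theorem 11.** *With GR(1) specifications, E-Core is $\Sigma_3^P$-complete and A-Core is $\Pi_3^P$-complete.*

*Proof.* Lemma 5 preserves the set of states on the loop, and hence the truth value of $\varphi$. In the algorithm of Theorem 9, also evaluate $\varphi$ on this set. Requiring it to be true decides E-Core, and requiring it to be false decides the complement of A-Core. For hardness, E-Core for $\mathbf{GF}\top\to\mathbf{GF}\top$ is Non-Emptiness, and A-Core for $\mathbf{GF}\top\to\mathbf{GF}\bot$ is its complement. ∎

## 5 Concluding remarks

The table lists the finite-memory results and their counterparts in [11].

| Result | Here | In [11] |
|---|---|---|
| Criterion for non-emptiness | Theorem 4 | Theorem 12 (corrected here) |
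| Polynomial witness | Theorem 6 | Theorem 13 |
| Dominated is $\Sigma_2^P$-complete | Theorem 8 | Theorem 14 |
| Non-Emptiness is $\Sigma_3^P$-complete | Theorem 9 | Theorem 19 |
| E/A-Core for LTL are PSPACE-complete | Theorem 10 | Theorem 20 |
| E/A-Core for GR(1) are $\Sigma_3^P$/$\Pi_3^P$-complete | Theorem 11 | Theorem 21 |

The proof of Theorem 11 applies unchanged to any Boolean combination of formulae $\mathbf{GF}\psi$ with $\psi$ propositional. We have not revisited the two problems in [11] that take a strategy profile as input. Their difficulty lies in computing the payoff of that profile, which is a separate matter from the characterisation.

## A Appendix: Proof of Lemma 7

In the game below, the outcome encodes an assignment of $X$, the deviating coalition encodes one of $Y$, and the spoiler encodes one of $Z$. Let $X=\{x_1,\dots,x_p\}$, and let $m$ be the total number of variables. We assume that no clause is empty.

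The players are three voters $1,2,3$, a player $A$, and one player for each of the $2m$ literals. At $s_{init}$, each voter names one of three regions. The game enters the region named by a majority, or the sink if there is no majority.

- The **sink** is a single absorbing state.
- The **ring** has a state $r_\ell$ for each $X$-literal $\ell$, and is entered at $r_{x_1}$. From either state of $x_j$, player $A$ moves to either state of $x_{j+1}$, with indices modulo $p$.
- The **test** is entered at a hub, where player 1 picks a clause. At the state of that clause, $A$ picks one of its literals $\ell$ and moves to a state $t_\ell$. There, player $\ell$ either returns to the hub or moves to the sink.

All weights not listed in the following table are zero.

| Region | Voters $1,2,3$ (at every state of the region) | Literal players |
|---|---|---|
| sink | $(0,2,1)$ | |
| ring | $(1,0,2)$ | Every $Y$- and $Z$-literal gets $-1$. At $r_\ell$, player $\neg\ell$ gets $-p$. |
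| test | $(2,1,0)$ | At $t_\ell$ for a $Y$-literal $\ell$, player $\neg\ell$ gets $-3m$. At $t_\ell$ for a $Z$-literal $\ell$, player $\ell$ gets $-3m$ and player $\neg\ell$ gets $3m$. |

The game has polynomial size. Let $v^\alpha$ be the mean of the ring cycle through the literals made true by $\alpha$. It gives $0$ to these literals and $-1$ to all other literal players.

**Claim 1.** *If $\forall Y\,\exists Z\ \theta(\alpha,Y,Z)$ is true, then $v^\alpha$ is undominated.*

Suppose that $C$ dominates $v^\alpha$. Players $A$ and $3$ and the true $X$-literals already receive their largest weight, so they are not in $C$. Both $1$ and $2$ are in $C$, since otherwise $A$ and two voters outside $C$ could force the payoff $v^\alpha$.

Make $y\in Y$ true exactly when $\neg y\in C$, and choose values for $Z$ that satisfy $\theta$. Against the coalition's strategy, let $A$ always pick a true literal of the clause, and let literal players outside $C$ move to the sink. Player 1 receives more than 1, so the outcome stays in the test. Thus every visited $t_\ell$ has $\ell$ true and $\ell\in C$.

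Such an $\ell$ is either a $Z$-literal or a variable $y\in Y$ with $\neg y\in C$. In both cases, the player charged $3m$ at $t_\ell$ belongs to $C$. That player never receives a positive weight, because along this outcome positive weights of literal players go only to false $Z$-literals.

Every third state is a literal state, and at most $m$ different ones occur. So one of them has frequency at least $1/(3m)$ on the loop of the outcome. The player charged there receives at most $-1$ and does not gain, a contradiction.

**Claim 2.** *Suppose that $\forall Y\,\exists Z\ \theta(\alpha,Y,Z)$ is false. Let $v$ be the mean of a ring loop, with $v_\ell<0$ for every $X$-literal $\ell$ that is false under $\alpha$. Then $v$ is dominated.*

Choose $\beta$ such that $\theta(\alpha,\beta,Z)$ is unsatisfiable. Let $C$ consist of players 1 and 2, the false $X$- and $Y$-literals, and all $Z$-literals. Take any spoiler $\tau$ of $C$. It fixes one literal in each clause, and the hub is reachable in $G[\tau]$.

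Consider the clauses with no true $X$- or $Y$-literal. All their literals are in $C$, so each such clause gives a triangle in $G[\tau]$ through the hub, the clause and the fixed literal.

- If one of these fixed literals $\ell$ is an $X$- or $Y$-literal, take its triangle. It has weight zero for all literal players in $C$, as $\neg\ell\notin C$.
- Otherwise the fixed literals are all $Z$-literals. Two of them are complementary, or else they would extend to an assignment satisfying $\theta(\alpha,\beta,Z)$. Join their two triangles, so that the weights of the literal players cancel.

In either case, the loop has mean $0$ for the literal players in $C$ and $(2,1)$ for players 1 and 2. This mean is $>_C v$, so $C$ dominates $v$ by Lemma 2.

The two claims prove part 1 of the lemma. Claim 1 also shows that the core is non-empty when $\Psi$ is true.

Now suppose that $\Psi$ is false. The payoff of an outcome ending in the sink is dominated by $\{1,3\}$, who vote for the ring. That of an outcome staying in the test is dominated by $\{2,3\}$, who vote for the sink. Finally, the mean $v$ of any ring loop satisfies $v_x+v_{\neg x}=-1$ for each $x\in X$. Hence some assignment $\alpha$ has $v_\ell<0$ for all its false literals, and $v$ is dominated by Claim 2. The core is therefore empty. ∎
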